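\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newcommand{\C}{\mathcal C}
\newcommand{\YD}{\mathcal{YD}}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Counting Lie Brackets]{Counting Lie Brackets in the Category of\\ Yetter-Drinfeld Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pareigis found partial $n$-ary brackets on the primitive elements of a Hopf algebra in $\YD^K_K$. All possible $n$-ary brackets on a Yetter-Drinfeld module $V$ form the space $P_n(V)$ of primitive elements of degree $n$ in its tensor algebra. Let $f_n$ be the dimension of the fixed space of the full twist on $V^{\otimes n}$. For every finite dimensional Hopf algebra $K$ over any field, and every $V$ with $2\le\dim V<\infty$, we prove
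$$(1-o(1))f_n/n^2\le \dim P_n(V)\le (1+o(1))f_n/n.$$
Neither exponent can be improved. So for large $n$ a nonzero bracket exists exactly when the full twist fixes a nonzero vector. For multilinear brackets on finite dimensional domains we prove this criterion for all $n\ge2$ and all $K$ with bijective antipode.
\end{abstract}

\maketitle

\section{Introduction}

The primitive elements of an ordinary Hopf algebra are closed under commutators, and Witt's formula counts the resulting operations. In characteristic zero the tensor algebra of a space of dimension $d\ge2$ has about $d^n/n$ independent primitive elements of degree $n$.

In the category $\YD^K_K$ of Yetter-Drinfeld modules the commutator need not preserve primitive elements. Pareigis \cite[Theorem 5.3]{Pa} found a substitute for each primitive $n$-th root of unity $\zeta$. It is an $n$-ary bracket, defined on the part $V^n(\zeta)$ of $V^{\otimes n}$ where all conjugates of the squares of the braid generators act as $\zeta^2$. For finite dimensional $V$ these domains are zero for almost all $n$. This leaves the question of which other brackets exist, and how many.

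For diagonal braidings Kharchenko \cite{K1,K2} proved that a nonzero multilinear bracket exists if and only if the full twist acts trivially, and that the space of such brackets then has dimension between $(n-2)!$ and $(n-1)!$. Heckenberger and Zheng \cite{HZ} determined the diagonal braidings which admit no bracket of degree $\ge2$. For general braidings Fang \cite{Fa} constructed primitive elements from vectors fixed by the full twist, under a condition excluding such vectors on fewer strands. The primitive elements of tensor algebras also underlie the structure theorems of Ardizzoni \cite{Ar} and Westerland \cite{We} and the weight filtration of Ma \cite{Ma}. We know of no earlier estimate for their number which covers general braidings and all large degrees.

Our main result, Theorem \ref{main}, is such an estimate. Let $K$ be finite dimensional and $2\le\dim V<\infty$. Then the number of independent $n$-ary brackets on $V$ lies asymptotically between $f_n/n^2$ and $f_n/n$, where $f_n$ is the dimension of the fixed space of the full twist. There is no assumption of semisimplicity and no restriction on the field. For large $n$ this decides whether a bracket exists, and if one does, there are at least a constant times $(\dim V)^n/n^3$ of them. Section \ref{examples} shows that both exponents are optimal. We do not determine the exact order of growth for each individual $V$.

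We first extend Kharchenko's theorems to arbitrary Yetter-Drinfeld modules, with an upper bound that is sharper than his also in the diagonal case. A determinant argument then yields many primitive elements which span trivial submodules. Such elements behave like new variables, and this allows us to apply the multilinear result inside the tensor algebra of a single module.

\section{Brackets and the Full Twist}

Let $K$ be a Hopf algebra with bijective antipode over a field $k$, and let $\C=\YD^K_K$ with braiding $\tau$. We use \cite{HS} for standard facts on Hopf algebras in $\C$. The braid group $B_n$, with generators $\tau_i$, acts on the tensor power $V^n$ of any $V\in\C$. The tensor algebra $T(V)$ is a Hopf algebra in $\C$ in which $V$ is primitive. Let $P_n(V)$ be its space of primitive elements of degree $n$.

For an algebra $A$ in $\C$ let $\nabla^n$ be the $n$-fold multiplication and put $p(x)=x\otimes1+1\otimes x$. An element $z\in V^n$ lies in $P_n(V)$ if and only if
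$$\nabla^np^n(\varphi^nz)=p(\nabla^n\varphi^nz)$$
for all $A$ and all morphisms $\varphi:V\to A$. Indeed this is the definition for $A=T(V)$, and $\varphi$ extends to a morphism of algebras $T(V)\to A$. Pareigis' theorem is this equation for the symmetrizations of elements of $V^n(\zeta)$. It is the equation which makes a bracket preserve primitive elements and derivations \cite[Section 5]{Pa}. We therefore call the elements of $P_n(V)$ the $n$-ary \emph{brackets} on $V$.

The component $V^n\to V^i\otimes V^{n-i}$ of the comultiplication is given by an element $\Delta_{i,n-i}\in kB_n$, the sum of the positive lifts of the unshuffles. The braided symmetrizers $\Sigma_n\in kB_n$ satisfy $\Sigma_1=1$ and
\begin{equation}\label{sym}
\Sigma_n=(\Sigma_i\otimes\Sigma_{n-i})\Delta_{i,n-i}.
\end{equation}
Put $R_n=\Delta_{n-1,1}$ and, for $n\ge2$,
$$\alpha_n=\tau_{n-1}\cdots\tau_1,\qquad \beta_n=\tau_{n-1}\alpha_n,\qquad \theta_n=\alpha_n^n=\beta_n^{n-1}.$$
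The central element $\theta_n$ is the \emph{full twist}; we set $\theta_1=1$. The antipode $S$ of $T(V)$ acts on $V^n$ as $(-1)^n$ times the half twist, so $S^2=\theta_n$. Hence
\begin{equation}\label{nec}
P_n(V)\subseteq \Ker(\theta_n-1).
\end{equation}
We write $M^\theta$ for the fixed space of $\theta_n$ on a module $M$.

The next identity is a form of the factorization in \cite{DKKT}; see also \cite{Fa}.

\begin{lma}\label{ident}
$R_n(1-\alpha_n)=(1-\beta_n)(1\otimes R_{n-1})$.
\end{lma}

\begin{proof}
Put $\gamma_i=\tau_{n-1}\cdots\tau_i$ and $\gamma_n=1$. Then $R_n=\sum_{i=1}^n\gamma_i$ and $1\otimes R_{n-1}=\sum_{i=2}^n\gamma_i$. From $\tau_j\alpha_n=\alpha_n\tau_{j+1}$ for $j\le n-2$ we get $\gamma_i\alpha_n=\beta_n\gamma_{i+1}$ for $i<n$. Also $\gamma_n\alpha_n=\gamma_1$. Now sum over $i$.
\end{proof}

\section{Multilinear Brackets}

Let $V=V_1\oplus V_2\oplus\cdots$ in $\C$. For a word $w=w_1\ldots w_n$ in the indices put $V_w=V_{w_1}\otimes\cdots\otimes V_{w_n}$. Fix a multiset of $n$ indices in which each of $1,\ldots,r$ occurs exactly once, where $r\ge2$. Let $w$ run through its arrangements. A \emph{domain} is a finite dimensional $B_n$-submodule $M\subseteq V^n$ of the form $\bigoplus_wM_w$ with $M_w\subseteq V_w$.

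For $1\le i\le r$ let $s_i(w)$ be the length of the longest initial segment of $w$ containing none of $2,\ldots,i$. Thus $s_1(w)=n$. For $s\le n$ we let $\theta_s$ act on the first $s$ factors.

\begin{thm}\label{multi}
Every domain $M$ satisfies
$$\frac{\dim M^\theta}{n(n-1)}\le\dim(M\cap P_n(V))\le\sum_{w:\,w_1=1}\dim\Big(M_w\cap\bigcap_{i=1}^r\Ker(\theta_{s_i(w)}-1)\Big).$$
\end{thm}

\begin{proof}
For the lower bound we pass to generic parameters, as in \cite{K2}. Put $e(1,2)=1-n(n-1)$ and $e(i,j)=1$ for all other ordered pairs. Multiplying the action of $\tau_i$ on $M_w$ by $t^{e(w_i,w_{i+1})}$ defines a representation of $B_n$ on $M\otimes k[t^{\pm1}]$. The dimension of a kernel cannot drop under the specialization $t=1$. So it suffices to bound the common kernel of the $\Delta_{i,n-i}$, $0<i<n$, over $k(t)$.

The deformation does not change $\theta_n$. For $2\le s<n$ it multiplies $\theta_s$ on $M_w$ by $t^{s(s-1)}$ or $t^{s(s-1)-n(n-1)}$. Thus $1-\theta_s$ is invertible over $k(t)$, and so is its factor $1-\beta_s$. By Lemma \ref{ident} and induction $R_s$ and $\Sigma_s$ are invertible for $s<n$. This holds on any $s$ consecutive strands, since the corresponding subgroups of $B_n$ are conjugate. By (\ref{sym}) all the $\Delta_{i,n-i}$ have the same kernel, and Lemma \ref{ident} gives
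$$\dim\Ker R_n\ge\dim\Ker(1-\beta_n)-\dim\Ker(1-\alpha_n).$$
Now $\alpha_n$ rotates all positions of a word and $\beta_n$ rotates the first $n-1$ positions. Since $1$ and $2$ occur once, all orbits on words have length $n$ and $n-1$ respectively. Hence the right side equals $\big(\frac1{n-1}-\frac1n\big)\dim M^\theta$.

For the upper bound we make two observations on an element $z\in P_m(V)$ all of whose words contain the index $1$ exactly once.

(a) \emph{If $z\ne0$, then $z$ involves a word beginning with $1$.} Let $s+1$ be the earliest position of $1$ in a word of $z$. The part of $\Delta_{s,m-s}z$ whose right factor begins with $1$ is the component of $z$ on the words with $1$ in position $s+1$. It is nonzero, so $s=0$.

(b) \emph{Suppose that $i\neq1$ also occurs exactly once. Let $z_s$ be the component of $z$ on the words with $i$ in position $s+1$ and $1$ before it. If $z_{s'}=0$ for all $s'<s$, then $z_s\in P_s(V)\otimes V^{m-s}$.} Consider the terms of $\Delta z$ in which one tensor factor contains $1$, later $i$, and after that exactly $m-s-1$ indices. They can only come from $z_s$, with its last $m-s$ positions all sent to that factor. Up to the invertible braiding which moves these positions, they are the terms of $(\Delta\otimes1)z_s$, with $\Delta$ applied to the first $s$ positions. They vanish when the other factor has positive degree, which proves (b).

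Now let $0\ne z\in M\cap P_n(V)$. Let $(t_1,\ldots,t_r)$ be the lexicographically smallest value of $(s_1(w),\ldots,s_r(w))$ on the words of $z$ beginning with $1$. Let $z^{(i)}$ be the component of $z$ on the words which have $s_j(w)=t_j$ for $j\le i$ and contain $1$ among their first $t_i$ positions. We claim that
$$z^{(i)}\in P_{t_i}(V)\otimes V^{n-t_i}.$$
This holds for $z^{(1)}=z$. For the induction step split $z^{(i-1)}$ according to whether its first $t_{i-1}$ positions contain $i$. Both parts lie in $P_{t_{i-1}}(V)\otimes V^{n-t_{i-1}}$, because $\Delta$ preserves multidegrees. If $t_i=t_{i-1}$, then $z^{(i)}$ is the part without $i$. Otherwise apply (b) to the first factor of the other part, with the least $s$ that gives a nonzero component. Then $s\le t_i$. By (a) this component involves a word beginning with $1$, so $s=t_i$, and the component is $z^{(i)}$.

By (\ref{nec}) the component of $z$ on any word which begins with $1$ and has the value $(t_1,\ldots,t_r)$ is fixed by all $\theta_{t_i}$. Filtering $M\cap P_n(V)$ by this value gives the upper bound.
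\end{proof}

\begin{cor}\label{multicor}
Let $n\ge2$, let $L\subseteq V_1\otimes\cdots\otimes V_n$ be a finite dimensional subspace stable under the pure braid group, and put $P(L)=kB_nL\cap P_n(V)$. Then
$$(n-2)!\,\dim L^\theta\le\dim P(L)\le(n-1)!\,\dim L^\theta.$$
In particular $P(L)\ne0$ if and only if $L^\theta\neq0$. If $L\subseteq V^n(\zeta)$ and $\zeta^{n(n-1)}=1$, then
$$\dim P(L)\le(n-2)!\,\dim L\prod_{2\le s<n,\ \zeta^{s(s-1)}=1}\frac s{s-1}.$$
\end{cor}

\begin{proof}
Take $r=n$ and $M=kB_nL$, so that $\dim M_w^\theta=\dim L^\theta$ for each of the $n!$ words. On $V^n(\zeta)$ we have $\theta_s=\zeta^{s(s-1)}$. A number $s$ with $2\le s<n$ is one of the $s_i(w)$ exactly when $w_{s+1}<w_2,\ldots,w_s$. For a random arrangement beginning with $1$ these events are independent and have probabilities $1/s$. This gives the last formula.
\end{proof}

\section{Tensor Powers of Yetter-Drinfeld Modules}\label{powers}

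In this and the next two sections $K$ is finite dimensional and $V\in\C$ has finite dimension $d\ge2$. Put $f_n=\dim(V^n)^\theta$. Let $F_n$ be the dimension of the generalized eigenspace of $\theta_n$ on $V^n$ for the eigenvalue $1$. These numbers and $\dim P_n(V)$ are unchanged by field extensions, so we take $k$ algebraically closed. Constants may depend on $K$ and $V$.

The category $\C$ is the category of modules over the Drinfeld double $D$ of $K^{op}$. The Drinfeld element $u\in D$ satisfies $S^2(x)=uxu^{-1}$ and $\Delta(u)=(u\otimes u)(\mathcal R_{21}\mathcal R)^{-1}$. Consequently
\begin{equation}\label{twist}
\theta_n=u^{\otimes n}\circ u^{-1}\quad\text{on }V^n,
\end{equation}
where $u^{-1}$ acts through the module structure of $V^n$. The two factors commute. The eigenvalues of $u$ are roots of unity \cite[Theorem 4.8]{EG}, and the antipode of $D$ has finite order \cite{Ra}. So there are $N,e\ge1$ such that $u^N$ is central and $(u^N-1)^e=0$. By (\ref{twist}), $\theta_n^N$ is a product of $n+1$ commuting operators $x$ with $(x-1)^e=0$, whence
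\begin{equation}\label{jordan}
(\theta_n^N-1)^{e(n+1)}=0.
\end{equation}

Let $E=D\rtimes\langle g\rangle$ be the finite dimensional Hopf algebra obtained by adjoining a group-like element $g$ of order $N$ which acts on $D$ by $S^2$. A semisimple $X\in\C$ becomes an $E$-module if $g$ acts as $u$. Then $\theta_n$ acts on $X^n$ as the element $gu^{-1}\in E$.

\begin{lma}\label{inv}
Let $X\ne0$ be a finite dimensional $E$-module and let $i_n$ be the dimension of the space of $E$-invariants in $X^n$. There are $N_X\ge1$ and $c>0$ with $i_n\ge c(\dim X)^n$ for all large multiples $n$ of $N_X$.
\end{lma}

\begin{proof}
The common annihilator of the $X^n$, $n\ge0$, is a Hopf ideal \cite{PQ}. The quotient $\bar E$ embeds in a finite direct sum of tensor powers of $X$, and it is a Frobenius algebra. So every simple $\bar E$-module embeds in some $X^s$ with $s$ at most a constant $s_0$.

Since $X^n$ embeds in the injective hull of its socle, some simple module $Y$ occurs in that socle at least $(\dim X)^n/(\dim E)^2$ times. As $Y\otimes Y^*$ has a nonzero invariant, we get $i_{n+s}\ge(\dim X)^n/(\dim E)^2$ for some $s\le s_0$.

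We have $i_{n+m}\ge i_ni_m$. So the $n$ with $i_n>0$ form a semigroup, which contains all multiples of its greatest common divisor $N_X$ from some $n_0$ on. For a large multiple $n'$ of $N_X$ take $n=n'-n_0-s_0$ above. Then $i_{n'}\ge i_{n+s}$, and the claim follows.
\end{proof}

\begin{lma}\label{size}
Up to finitely many elements, the set of $n\ge1$ with $f_n\ne0$ is a nonempty union of residue classes. There is $c>0$ such that $F_n\ge cd^n$ and $f_n\ge cd^n/n$ on this set.
\end{lma}

\begin{proof}
The characteristic polynomial of a braid on $V^n$ is unchanged if we replace $V$ by the direct sum $X$ of its composition factors. The $E$-module $X^{n+m}$ contains a direct sum of $i_m$ copies of $X^n$. Hence $F_m\ge i_m$ and $F_{n+m}\ge F_ni_m$. Lemma \ref{inv}, applied in each residue class modulo $N_X$, gives the first assertion and the bound for $F_n$. By (\ref{jordan}) the Jordan blocks of $\theta_n$ on $V^n$ have size $O(n)$, which gives the bound for $f_n$.
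\end{proof}

Let $\langle m\rangle$ be the largest power of the characteristic of $k$ dividing $m$, and let $\langle m\rangle=1$ in characteristic zero.

\begin{prop}\label{rot}
There is $\kappa<d$ such that the algebraic multiplicities of the eigenvalue $1$ of $\alpha_n$ and of $\beta_n$ on $V^n$ are
$$\frac{\langle n\rangle}{n}F_n+O(\kappa^n)\qquad\text{and}\qquad\frac{\langle n-1\rangle}{n-1}F_n+O(\kappa^n).$$
\end{prop}

The proof is postponed to the Appendix.

\section{Invariant Primitive Elements}

We first show that brackets are abundant in infinitely many degrees. The argument reads off orders of vanishing of determinants, in the manner of Jantzen's sum formula. For diagonal braidings such determinants were used in \cite{HZ}.

\begin{prop}\label{growth}
$\limsup_n(\dim P_n(V))^{1/n}=d$.
\end{prop}

\begin{proof}
Let $\mathcal O=k[t]_{(t-1)}$, with valuation $v$. In this proof $\tau_i$ acts on $V^n\otimes\mathcal O$ as $t$ times its original action. Put
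$$\chi_n=v\det(1-\beta_n)-v\det(1-\alpha_n).$$
The braids $\beta_n$ and $\alpha_n$ have lengths $n$ and $n-1$, and $v(1-t^m)=\langle m\rangle$. By Proposition \ref{rot},
$$\chi_n=\frac{\langle n\rangle\langle n-1\rangle}{n(n-1)}F_n+O(n\kappa^n).$$
Lemma \ref{ident} gives $d^{-n}v\det R_n=\sum_{s=2}^nd^{-s}\chi_s$. From (\ref{sym}) we obtain first $d^{-n}v\det\Sigma_n=\sum_{s=2}^n(n+1-s)d^{-s}\chi_s$, and then
\begin{equation}\label{div}
d^{-2n}\,v\det\Delta_{n,n}=\sum_{s=2}^{2n}\min(s-1,\,2n+1-s)\,d^{-s}\chi_s.
\end{equation}
The error terms contribute a bounded amount to this sum. The main terms are nonnegative, and by Lemma \ref{size} they are at least $c/s$ for the large $s\le n$ in a residue class. So (\ref{div}) tends to infinity with $n$.

Let $A_s$ be the $\mathcal O$-dual of $V^s\otimes\mathcal O$. The transposes of the $\Delta_{i,j}$ make $\bigoplus A_s$ an associative algebra. For $s\ge2$ put $Q_s=A_s/\sum_{0<i<s}A_iA_{s-i}$. Then $Q_s/(t-1)Q_s\cong P_s(V)^*$, so $Q_s$ is generated by $\dim P_s(V)$ elements. By the antipode axiom the transpose of $S$ induces $-1$ on $Q_s$. Its square is $t^{s(s-1)}$ times the transpose of the original full twist. By (\ref{jordan}), $Q_s$ is therefore annihilated by $(t^{Ns(s-1)}-1)^{e(s+1)}$. Hence the length of $Q_s$ is $O(s^3\dim P_s(V))$.

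The length of $A_{2n}/A_nA_n$ is $v\det\Delta_{n,n}$. Filter this module by adding the submodules $A_iA_{2n-i-j}A_j$ with $0\le i,j<n$, in order of decreasing $i+j$. If the middle factor is a product of two elements of positive degree, the resulting element lies in $A_nA_n$ or in an earlier submodule. So the step belonging to $(i,j)$ is a quotient of $A_i\otimes Q_{2n-i-j}\otimes A_j$. Fewer than $s$ pairs have $2n-i-j=s$. Thus (\ref{div}) is at most a constant times $\sum_s s^4d^{-s}\dim P_s(V)$, and this series must diverge.
\end{proof}

Let $P^0_n(V)$ be the largest trivial Yetter-Drinfeld submodule of $P_n(V)$, that is, its space of $D$-invariants.

\begin{prop}\label{seed}
For $0<\eta<1$ there is $b\ge1$ such that $\dim P^0_a(V)\ge d^{(1-\eta)a}$ for all large multiples $a$ of $b$.
\end{prop}

\begin{proof}
There are finitely many simple objects $X\in\C$. By Lemma \ref{inv} there is $s\ge2$ such that each $X^s$ has a nonzero $E$-invariant. As in that lemma, $P_n(V)$ contains a direct sum $Y$ of $r\ge\dim P_n(V)/(\dim D)^2$ copies of some simple $X$. By Proposition \ref{growth} we can choose $n$ with $r/s\ge d^{(1-\eta/2)n}$.

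Since $Y\subseteq V^n$, the morphism of Hopf algebras $T(Y)\to T(V)$ is injective. For any $s$ of the $r$ copies, let $L$ be the space of $D$-invariants in their tensor product. It is stable under pure braids and $L^\theta\ne0$. Corollary \ref{multicor} gives a nonzero invariant primitive element which is multilinear in these copies. So for $b=ns$ the space $W=P^0_b(V)$ has dimension at least $\binom rs\ge(r/s)^s\ge d^{(1-\eta/2)b}$.

The braiding of $W$ is the flip. Hence $P^0_{bj}(V)$ contains the degree $j$ part of the ordinary free Lie algebra on $W$. By Witt's formula its dimension is asymptotic to $(\dim W)^j/j$.
\end{proof}

\section{The Number of Primitive Elements}

From now on words are words in an ordered basis of $V$. The \emph{leading word} of a nonzero element of $V^n$ is the lexicographically largest word occurring in it. The number of leading words of a subspace equals its dimension.

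Suppose that for each large $n$ we are given an integer $a=O(\log n)$ and a set $\Omega$ of words of length $a$ with
\begin{equation}\label{pool}
d^a\ge n^{10},\qquad\lambda:=n|\Omega|d^{-a}\ge n^{1/2}.
\end{equation}
Let $\nu(x)$ be the number of occurrences of members of $\Omega$ as segments of the word $x$. Call $x$ \emph{typical} if its segments of length $a$ are pairwise different and $|\nu(x)-\lambda|\le\lambda^{3/4}$.

\begin{lma}\label{typ}
For $m=n$ and $m=n-a$, all but $O(d^mn^{-8})$ words of length $m$ are typical.
\end{lma}

\begin{proof}
In a random word two given segments of length $a$ agree with probability $d^{-a}$, even if they overlap. So the first condition fails with probability at most $n^{-8}$. Sorting positions modulo $a$ writes $\nu$ as a sum of $a$ binomial variables, each with mean $\lambda/a+O(1)$. By Chernoff's inequality the second condition fails with probability at most $2a\exp(-c\lambda^{1/2}/a)$, for some $c>0$.
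\end{proof}

\begin{thm}\label{main}
Let $K$ be a finite dimensional Hopf algebra over any field and let $V\in\YD^K_K$ with $2\le\dim V<\infty$. Let $f_n$ be the dimension of the fixed space of the full twist on $V^n$. For every $\epsilon>0$ and all sufficiently large $n$,
$$(1-\epsilon)\frac{f_n}{n^2}\le\dim P_n(V)\le(1+\epsilon)\frac{f_n}n.$$
\end{thm}

\begin{proof}
By (\ref{nec}) we may restrict to those $n$ with $f_n\neq0$. Then $f_n\ge cd^n/n$ by Lemma \ref{size}, so errors of size $O(d^nn^{-4})$ are negligible.

Take $b$ from Proposition \ref{seed} with $\eta=1/30$. Let $a$ be the least multiple of $b$ with $d^a\ge n^{10}$, and let $\Omega$ be the set of leading words of $P^0_a(V)$. Then (\ref{pool}) holds for large $n$. For each $\omega\in\Omega$ choose $q_\omega\in P^0_a(V)$ with leading word $\omega$.

\emph{Comparison of fixed spaces.} Let $m=n$ or $m=n-a$. Insertion of $q_\omega$ at a fixed position is a morphism $V^{m-a}\to V^m$ in $\C$. By (\ref{nec}) and (\ref{twist}) we have $u^{\otimes a}q_\omega=q_\omega$, so this morphism intertwines the full twists. On leading words it acts by insertion of $\omega$.

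Let $\mathcal F_m$ be the set of leading words of $\Ker(\theta_m-1)$. Let $\mathcal B_m$ be the set of words of length $m$ which are not leading words of $\im(\theta_m-1)$. Both have $f_m$ elements. Inserting a member of $\Omega$ takes $\mathcal F_{m-a}$ into $\mathcal F_m$, and deleting one takes $\mathcal B_m$ into $\mathcal B_{m-a}$. Counting words with one marked occurrence gives
$$\sum_{x\in\mathcal B_m}\nu(x)\le(m-a+1)|\Omega|f_{m-a}\le\sum_{x\in\mathcal F_m}\nu(x).$$
By Lemma \ref{typ} both sums are $(1+o(1))\lambda f_m+O(d^mn^{-7})$. The middle term is $(1+o(1))\lambda d^af_{m-a}$. Therefore
\begin{equation}\label{ratio}
f_n\sim d^af_{n-a}\sim d^{2a}f_{n-2a}.
\end{equation}

\emph{The lower bound.} Let $ky$ and $ky'$ be trivial modules. By Theorem \ref{multi} the component of $T(ky\oplus ky'\oplus V)$ of multidegree $(1,1,n-2a)$ contains at least $f_{n-2a}$ independent primitive elements. For each two-element subset $\{\omega,\omega'\}\subseteq\Omega$, the substitution $y\mapsto q_\omega$, $y'\mapsto q_{\omega'}$ defines a morphism of Hopf algebras in $\C$. It maps these elements into $P_n(V)$.

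Identify a monomial of this multidegree with a word $x$ of length $n$ carrying marked disjoint occurrences of $\omega$ and $\omega'$. Its image has leading word $x$. Order the monomials by $x$, breaking ties arbitrarily. The primitive elements have at least $f_{n-2a}$ leading monomials. If such a leading monomial belongs to a typical word $x$, then no other monomial belongs to $x$, and so $x$ is a leading word of $P_n(V)$.

Now sum over all $\{\omega,\omega'\}$. A typical word is counted at most $\frac12(\lambda+\lambda^{3/4})^2$ times, and any word at most $n^2$ times. Thus
$$\binom{|\Omega|}2f_{n-2a}\le\tfrac12(\lambda+\lambda^{3/4})^2\dim P_n(V)+O(d^nn^{-6}).$$
Since $|\Omega|/\lambda=d^a/n$, the lower bound follows from (\ref{ratio}).

\emph{The upper bound.} Enumerate $\Omega$ as $\omega_1,\ldots,\omega_r$. Let $J_i$ be the Hopf ideal of $T(V)$ generated by $q_{\omega_1},\ldots,q_{\omega_i}$. The degree $n$ part of $T(V)/J_r$ is spanned by words with $\nu=0$, so it has dimension $O(d^nn^{-8})$. It remains to bound the spaces
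$$G_i=(P_n(V)\cap J_i)/(P_n(V)\cap J_{i-1}).$$

Put $H=T(V)/J_{i-1}$ and $I=J_i/J_{i-1}$, and let $H^+$ be the augmentation ideal. Then $I/I^2$ is a right Hopf module over $H/I$ in $\C$. By the fundamental theorem on Hopf modules its coinvariants map injectively to $I/IH^+$. Primitive elements are coinvariant. So the kernel of $G_i\to I/IH^+$ lies in $(I^2)_n$, which has dimension at most $n^2d^{n-2a}$.

The image of $G_i$ is fixed by the full twist. Right multiplication by $q_{\omega_i}$ maps $H_{n-a}$ onto $(I/IH^+)_n$ and intertwines the full twists. Since the kernel and the cokernel of $\theta_n-1$ have equal dimension, the image of $G_i$ has dimension at most
$$\dim H_{n-a}/(\theta_{n-a}-1)H_{n-a}.$$
This quotient is spanned by the words in $\mathcal B_{n-a}$ which contain none of $\omega_1,\ldots,\omega_{i-1}$.

We sum over $i$ and average over all enumerations of $\Omega$. A typical word $x$ contains $\nu(x)$ different members of $\Omega$, so it is counted on average $(r+1)/(\nu(x)+1)\sim d^a/n$ times. Any word is counted at most $r\le d^a$ times. Altogether
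$$\dim P_n(V)\le(1+o(1))\,d^af_{n-a}/n+O(d^nn^{-8}),$$
and (\ref{ratio}) completes the proof.
\end{proof}

Together with Lemma \ref{size} this gives the following.

\begin{cor}
For all large $n$ there is a nonzero $n$-ary bracket on $V$ if and only if $1$ is an eigenvalue of $\theta_n$ on $V^n$. This happens exactly on a nonempty union of residue classes, and there $\dim P_n(V)\ge cd^n/n^3$ for some $c>0$.
\end{cor}

\section{Group Graded Examples}\label{examples}

Let $k=\mathbb C$. For a trivial module $f_n=d^n$, and Witt's formula shows that the upper bound of Theorem \ref{main} is attained asymptotically. The first example shows that the exponent $2$ in the lower bound cannot be decreased.

\begin{eg}
Let $\ell$ be an odd prime, $\zeta$ a primitive $\ell$-th root of unity, and $K=k[\Z/\ell]$. Let $V=U\oplus kx$, where $U$ is trivial of dimension $d-1$ and $\tau(x\otimes x)=\zeta x\otimes x$. On a word with $j$ letters $x$ the full twist is $\zeta^{j(j-1)}$, so $f_n\sim2d^n/\ell$. We claim that for $0<\eta\le1/4$ and $d$ large in terms of $\eta$,
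$$\dim P_n(V)=O\big(f_n\,n^{-2+2/\ell+4\eta}\big).$$

The commutators $[v_1,[\ldots[v_s,x]\ldots]]$, with $s\ge0$ and basis vectors $v_i\in U$, are primitive. They form a basis of a module $Y$ whose braiding is $\zeta$ times the flip. By Lazard elimination $T(V)=T(Y)\otimes T(U)$, so $T(Y)$ is the algebra of coinvariants of $T(V)\to T(U)$. Hence $P_n(V)\subseteq U^n\oplus T(Y)$, and $U^n$ is negligible. The monomials in $Y$ of degree $n$ correspond to the words of length $n$ ending in $x$. Divide them into classes according to their multisets of $Y$-letters.

Apply Lemma \ref{typ} with $a=\lceil10\log_dn\rceil$ and $\Omega=\{v_1\ldots v_{a-1}x\}$. If $d$ is large, then $\lambda\ge2n^{1-\eta}$ for large $n$. The classes without a typical word contribute $O(d^nn^{-8})$. Any other class has $j\le n$ letters, of which $r\ge n^{1-\eta}$ occur only once. Number these $1,\ldots,r$ and the remaining occurrences $r+1,\ldots,j$. We estimate the probability that a random arrangement $w$ contributes to the upper bound in Theorem \ref{multi}.

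It begins with $1$ with probability $1/j$. Given this, one of $2,\ldots,r$ occurs among the first $m=\lceil n^{2\eta}\rceil$ letters, except with probability $O(\exp(-n^\eta/2))$. In that case every $s\ge m$ with $w_{s+1}<w_2,\ldots,w_s$ is one of the $s_i(w)$, and a contribution requires $s\equiv0,1\bmod\ell$. As in Corollary \ref{multicor}, the probability is thus bounded, up to the exceptional term, by
$$\frac1j\prod_{m\le s<j,\ s\not\equiv0,1}\Big(1-\frac1s\Big)=O\Big(\frac1j\Big(\frac mj\Big)^{1-2/\ell}\Big)=O\big(n^{-2+2/\ell+4\eta}\big).$$
Summing over the classes proves the claim.
\end{eg}

\begin{eg}
Let $K=k[\Z/2]$ and $V=kx\oplus ky$. Let $x$ be odd with trivial action and $y$ even with the sign action. Then $\tau$ fixes $x\otimes x$ and $y\otimes y$, and $\tau^2(x\otimes y)=-x\otimes y$. For $n\ge3$ every word repeats a letter, so $V^n(\zeta)=0$ for primitive $n$-th roots $\zeta$. The binary bracket vanishes on $V^2(-1)$. So all of Pareigis' brackets with $n\ge2$ are zero on $V$.

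However $f_n\ge2^{n-1}$, and so $\dim P_n(V)\ge(1-o(1))2^{n-1}/n^2$. Since $f_2=2$ and $P_2(V)=0$, the restriction to large $n$ is necessary.
\end{eg}

The hypotheses $\dim V\ge2$ and $\dim K<\infty$ are needed as well. We have $f_n=1$ and $P_n(V)=0$ for all $n\ge2$ if $V=k$ is trivial. The same holds over $k[\Z^2]$ for a two dimensional diagonal braiding with $q_{11}=1$ and multiplicatively independent $q_{12}q_{21}$ and $q_{22}$.

\section{Appendix}

We return to the assumptions of Section \ref{powers} and use Gerasimov's theorem (\cite{Ge}; see \cite[Theorem 2.4]{Be}): \emph{over any field, for $0\ne w\in V^a$, the subspaces $V^iwV^{m-a-i}$ of $V^m$ generate a distributive lattice.} Equivalently, $V^m$ has a basis such that each of these subspaces is spanned by a part of it \cite[Chapter 1, Proposition 7.1]{PP}.

\begin{lma}\label{marker}
Let $V$ be semisimple. For arbitrarily large $a$ there is $w\in V^a$ spanning a one dimensional $E$-submodule, with $wV^s\cap V^sw=0$ for $0<s<a$.
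\end{lma}

\begin{proof}
Suppose that $xy=x'y'\ne0$ for homogeneous tensors with $\deg x\le\deg x'$. Then $x'=xz$ and $y=zy'$ for some $z$. Hence the homogeneous lines in $T(V)$ form a free monoid. If $kxy$ is an $E$-submodule, so are $kx$ and $ky$, since they are the images of its contractions with the dual of the other tensor factor.

By Lemma \ref{inv} some $V^n$ has two independent invariants. So at least two of the free generators, say $kw_1$ and $kw_2$, are submodules. Take $w=w_1^jw_2$ with $j$ large. In the free monoid no nonempty proper initial segment of $w$ is a final segment. So $wy=y'w\ne0$ is impossible for $0<\deg y<\deg w$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rot}]
As in Lemma \ref{size} we may assume that $V$ is semisimple. Let $(\rho,m,Z)$ be $(\alpha_n,n,k)$ or $(\beta_n,n-1,V)$, and put $M=V^m\otimes Z=V^n$. Then $\rho^m=\theta_n$. For $1\le h\le m$,
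$$\rho^h=(1\otimes\tau_{Z,V^h})\,\tau_{V^h,\,V^{m-h}\otimes Z}\,(\theta_h\otimes1).$$
This follows by induction from naturality and $\theta_{h+1}=\tau_{V,V^h}\tau_{V^h,V}(\theta_h\otimes1)$. So for $E$-submodules $Y\subseteq V^h$ and $Y'\subseteq V^{m-h}$ we have
\begin{equation}\label{shift}
\rho^h(Y\otimes Y'\otimes Z)=Y'\otimes Y\otimes Z.
\end{equation}

We use Brauer characters. Put $q=\langle m\rangle$ and embed the group of the $m/q$ roots of $x^m-1$ in $k$ into $\mathbb C^*$, by $\mu\mapsto\tilde\mu$. Let $b_j=\sum\tilde\mu^j$, summed with multiplicities over the eigenvalues $\mu$ of $\rho$ with $\mu^m=1$. Then $b_0=F_n$, and the multiplicity of $1$ is
$$\frac qm\,(b_0+b_q+\cdots+b_{m-q}).$$
It suffices to prove $b_j=O(\kappa^m)$, uniformly for the multiples $j$ of $q$ with $0<j<m$.

Put $h=\gcd(j,m)$ and $r=m/h$. Then $r\ge2$ is invertible in $k$ and prime to $j/h$. For a finite dimensional space $U$ on which $\rho^h$ acts, put $b(U)=\sum\tilde\mu^{j/h}$, summed over the eigenvalues $\mu$ of $\rho^h$ with $\mu^r=1$. Then $b$ is additive on exact sequences, $|b(U)|\le\dim U$, and $b(M)=b_j$. If $\rho^h$ permutes the summands of $U=U_1\oplus\cdots\oplus U_{r'}$ cyclically, where $1<r'\mid r$, then $b(U)=0$. Indeed $\rho^h$ is then conjugate to its product with a primitive $r'$-th root of unity.

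Suppose first that $d^h\ge(\dim E)^2$. Choose a composition series $(Y_i)$ of the $E$-module $V^h$. Filter $M$ by the sums of the $Y_{i_1}\otimes\cdots\otimes Y_{i_r}\otimes Z$ with bounded $i_1+\cdots+i_r$. By (\ref{shift}), $\rho^h$ rotates the indices of the summands of the associated graded space. Only the summands with $i_1=\cdots=i_r$ contribute to $b$. Since simple $E$-modules have dimension at most $d^{h/2}$, we get
$$|b_j|\le d\sum_i\big(\dim Y_i/Y_{i-1}\big)^r\le d\cdot d^h\cdot d^{h(r-1)/2}\le d^{1+3m/4}.$$

Now suppose that $d^h<(\dim E)^2$. Fix $w\in V^a$ as in Lemma \ref{marker}, independently of $m$ and $j$, with $d^a\ge(\dim E)^2$. Then $h<a$. Let $m\ge2a$ and put
$$U_i=\rho^{-i}(wV^{m-a}\otimes Z),\qquad i\in\Z/m.$$
This is well defined because $U_0$ is an $E$-submodule and hence stable under $\theta_n$. By (\ref{shift}) we have $U_i=V^iwV^{m-a-i}\otimes Z$ for $0\le i\le m-a$. Thus $U_i\cap U_{i+s}=0$ for all $i$ and $0<s<a$.

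For $\Gamma\subseteq\Z/m$ put $U_\Gamma=\bigcap_{i\in\Gamma}U_i$, with $U_\emptyset=M$. Consider the inclusion-exclusion complex
$$C_s=\bigoplus_{|\Gamma|=s}U_\Gamma\otimes\bigwedge_{i\in\Gamma}\xi_i,$$
where the $\xi_i$ are exterior variables and the differential is the alternating sum of the inclusions. The operator $\rho$ acts on $C$ if we let it send $\xi_i$ to $\xi_{i-1}$. Since $h<a$, translation by $h$ fixes no nonempty $\Gamma$ with $U_\Gamma\ne0$. So $b(C_s)=0$ for $s>0$, and by additivity $|b_j|$ is at most the total dimension of the homology of $C$.

Let $C'(m)$ be the subcomplex given by the $\Gamma\subseteq\{0,\ldots,m-a\}$. By Gerasimov's theorem it is a direct sum of augmented chain complexes of simplices, one for each basis vector, with some of the simplices empty. So its homology is $(T(V)/(w))_m\otimes Z$, in degree zero.

Each remaining $\Gamma$ with $U_\Gamma\ne0$ contains exactly one of the $a-1$ other indices. Rotating this index to $0$ shows that $C/C'(m)$ is a direct sum of $a-1$ shifted copies of $C'(m-a)$. Finally, cutting $V^m$ into blocks of length $a$ gives
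$$\dim(T(V)/(w))_m\le d^a(d^a-1)^{m/a}.$$
Hence $b_j=O((d^a-1)^{m/a})$. The proposition follows with $\kappa=\max\big(d^{3/4},(d^a-1)^{1/a}\big)$.
\end{proof}

\end{document}
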